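\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{example}[prop]{Example}
\newenvironment{Proof}{\par\noindent{\em Proof.} }{\hfill$\square$\par\medbreak}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}

\title{Uniqueness in law for interacting superprocesses with vanishing branching rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove well-posedness of the martingale problem for systems of superprocesses whose branching rates depend on the whole population and may vanish. The rate of each type is the $m$-th power of a nonnegative Lipschitz functional of the population, multiplied by a positive factor that depends on position and population. Uniqueness holds for every $m>2$, with no condition on the zero set, and it can fail for every $m<2$. The proof reconstructs the population from a finite branching particle system whose intensity is raised when branching slows down. Examples include super-Brownian motions in any dimension and cyclic catalytic networks with any number of types.
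\end{abstract}

\section{Introduction}

Superprocesses describe large populations of individuals who move and branch. When the rates depend on the state of the population, solutions of the martingale problem can still be constructed by tightness, see \cite{MR}, but the log-Laplace equation no longer identifies their law. Interactions in the spatial motion have been treated by historical calculus in \cite{P95} and by particle representations in \cite{DK}. Uniqueness for a state-dependent \emph{branching rate} is a long-standing problem, see Chapter~V of \cite{P02} and the recent discussion in \cite{LXY}.

\medskip

Partial answers are available in several settings. Small perturbations of a constant rate have been considered in \cite{DM} for Fleming--Viot processes. Finite and countable state spaces have been treated in \cite{ABBP} and \cite{BP} for positive rates. On the real line, rates that are constant on the intervals of a finite partition are covered by \cite{JXY}, and scalar stochastic heat equations with density-dependent noise have recently been dealt with in \cite{Han} and \cite{LXY}.

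\medskip

A further difficulty appears when the rate can vanish, as it does when branching requires a catalyst or stops above a carrying capacity. The generator is then no longer comparable to that of a superprocess with constant rate. Uniqueness is known in this case for mutually catalytic branching by self-duality, see \cite{DP98} and \cite{My}, and for finite-dimensional catalytic networks under conditions on the drift, see \cite{DP06}. In this paper we prove uniqueness for a class of nonlinear vanishing rates on continuous state spaces of any dimension, using neither a dual process nor a condition on the zero set.

\medskip

Let $E$ be a compact metric space, let $\mathcal M$ be the set of finite measures on $E$, and let $A_1,\ldots,A_K$ be the generators of conservative Feller semigroups on $C(E)$. We consider continuous processes $X=(X^1,\ldots,X^K)$ in $\mathcal M^K$ such that, for all test functions $\phi,\psi\in V$,
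\begin{equation}\label{mp}
\begin{cases}
\displaystyle M^i_t(\phi):=X^i_t(\phi)-X^i_0(\phi)-\int_0^tX^i_s\big(A_i\phi+\beta_i(\cdot,X_s)\phi\big)ds\ \text{ is a local martingale},\medskip\\
\displaystyle \langle M^i(\phi),M^j(\psi)\rangle_t=\one_{\{i=j\}}\int_0^tX^i_s\big(\gamma_i(\cdot,X_s)\phi\psi\big)ds .
\end{cases}
\end{equation}
Here $\beta_i$ is the growth rate and $\gamma_i\geq0$ is the branching rate of type $i$. The space $V$, typically a Sobolev space, is as follows.

\medskip\noindent
{\bf Assumption ($A$):} {\em $V$ is a separable Hilbert space, continuously and densely embedded in $C(E)$, and it is an algebra containing the constants. It is contained in the domain of every $A_i$, and $e^{tA_i}$ restricts to a strongly continuous semigroup on $V$ with norm at most $e^{Ct}$. In addition, there is a nonnegative trace class operator $J$ on $V$ such that
\begin{equation}\label{tame}
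\|\phi\psi\|\leq\|\phi\|\,\|J\psi\|+\|J\phi\|\,\|\psi\|,\qquad\phi,\psi\in V.
\end{equation}}

\noindent
We regard measures as elements of the dual space $H:=V^*$, whose norm is also written $\|\cdot\|$, and we let $\mathcal K_R:=\{\mu\in\mathcal M^K:\max_i\mu_i(1)\leq R\}\subset H^K$.

\medskip\noindent
{\bf Assumption ($B$):} {\em The functions $\beta_i$ are bounded from above, and
\begin{equation}\label{rate}
\gamma_i(x,\mu)=G_i(\mu)^m\,a_i(x,\mu)^2
\end{equation}
for some $m>0$. For every $R>0$, the maps $G_i:\mathcal K_R\to[0,\infty)$ and $a_i,\beta_i:\mathcal K_R\to V$ are Lipschitz, and there is $c_0>0$ such that
\begin{equation}\label{coer}
a_i(x,\mu)\geq c_0,\qquad\langle a_i(\cdot,\mu)^2\phi,\phi\rangle\geq c_0\|\phi\|^2,\qquad x\in E,\ \mu\in\mathcal K_R,\ \phi\in V.
\end{equation}
The scalar product may be replaced by an equivalent one depending on $R$, as long as ($A$) is preserved.}

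\medskip

The second inequality in \eqref{coer} follows from the first when $a_i$ does not depend on $x$. It also does in the examples of Section~\ref{s5}, when $a_i$ is smooth. No lower bound is imposed on $G_i$.

\begin{theorem}\label{main}
Let Assumption~($A$) hold.
\begin{enumerate}[i)]
\item Under Assumption~($B$) with $m>2$, the martingale problem \eqref{mp} has exactly one solution in law for every initial state.
\item If $K\geq2$ and $0<m<2$, there are coefficients satisfying Assumption~($B$), and an initial state, for which \eqref{mp} has two solutions with different laws.
\end{enumerate}
\end{theorem}

In the case of super-Brownian motions this reads as follows.

\begin{corollary}\label{cor}
Let $d,K\geq1$ and $A_i=\sigma_i^2\Delta/2$ on $\real^d$, with $\sigma_i\geq0$. Set $z(\mu):=(\mu_i(\psi_j))_{i,j}$, where each of $\psi_1,\ldots,\psi_l$ is constant or in $C_c^\infty(\real^d)$. Suppose that $\gamma_i=\Gamma_i(z(\mu))$ and $\beta_i=B_i(z(\mu))$, where $B_i$ is locally Lipschitz and bounded from above, $\Gamma_i\geq0$, and $\Gamma_i^{1/m}$ is locally Lipschitz for some $m>2$. Then \eqref{mp} is well posed in the space of finite measures on $\real^d$.
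\end{corollary}

Two cases are left open. The borderline exponent $m=2$ is not decided by Theorem~\ref{main}. Also, in \eqref{rate} the rate of a given type vanishes at all positions simultaneously, although different types may stop and resume branching at different times. In particular, we do not treat catalysis through the local density as in \cite{FX}.

\medskip

The proof attaches to an arbitrary solution a Poisson sample of about $N$ particles. This is the representation of \cite{KR} with the levels averaged out, and it is related to the backbone decomposition of \cite{EO}. Once the sample is observed, the population feels a restoring drift of strength $N\gamma_i$. This drift allows us to reconstruct the population with an error of order $1/N$, although the noise coefficient is only $1/2$-H\"older. The restoring drift disappears together with $\gamma_i$, and we compensate by enlarging the sample before this happens.

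\medskip

We then compare the law of the sample with a reference law, in the spirit of the generalized couplings of \cite{KS}. The cost of this comparison does not tend to zero as $N\to\infty$, and only yields a squared Hellinger distance $O(t)$ between two solutions at time $t$. Proposition~\ref{crit} shows that such a bound already implies uniqueness.

\medskip

We proceed as follows. Section~\ref{s2} contains the construction of the particle system, and Section~\ref{s3} the reconstruction estimate. The Hellinger bound and Theorem~\ref{main}-$(i)$ are proved in Section~\ref{s4}. In Section~\ref{s5} we check the assumptions in examples and prove Corollary~\ref{cor} and Theorem~\ref{main}-$(ii)$.

\subsubsection*{Covariance operators and truncation}

By \eqref{tame}, multiplication by $a\in V$ is bounded on $V$, and by duality on $H$, with norm at most $C\|a\|$. We also have $\|\phi\|_\infty^2\leq C\|\phi^2\|\leq C\|\phi\|\|J\phi\|$, so the embedding of $V$ in $C(E)$ is compact. Hence $\mathcal K_R$ is a compact convex subset of $H^K$, on which the norm induces the topology of weak convergence. By the closed graph theorem, $A_i^*\mu_i$ is bounded in $H$ for $\mu\in\mathcal K_R$.

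For $\nu\in H$, define the symmetric operator $\mathsf C(\nu)$ on $V$ by $\langle\mathsf C(\nu)\phi,\psi\rangle:=\nu(\phi\psi)$. For $\nu\in\mathcal M$, let $\Sigma(\nu):=\mathsf C(\nu)^{1/2}$. We regard $\Sigma(\nu)$ as a map from $V$ to $H$ through the Riesz isomorphism.

\begin{lemma}\label{trace}
For $\nu,\nu'\in\mathcal M$ we have $\|\Sigma(\nu)-\Sigma(\nu')\|_{\HS}^2\leq4\,\mathrm{tr}(J)\,\|\nu-\nu'\|$.
\end{lemma}
\begin{Proof}
Let $j_1\geq j_2\geq\cdots$ be the eigenvalues of $J$, and let $w\in H$. By \eqref{tame}, the form $w(\phi\psi)$ has norm at most $2j_{k+1}\|w\|$ on the orthogonal complement of the first $k$ eigenvectors. Thus $\mathsf C(w)$ lies within $2j_{k+1}\|w\|$ of an operator of rank at most $2k$. Its singular values of index $2k+1$ and $2k+2$ are therefore at most $2j_{k+1}\|w\|$, and its trace norm satisfies $\|\mathsf C(w)\|_1\leq4\,\mathrm{tr}(J)\|w\|$. We conclude by the inequality $\|S^{1/2}-T^{1/2}\|_{\HS}^2\leq\|S-T\|_1$ of \cite{PS}, valid for nonnegative operators $S,T$.
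\end{Proof}

Until the proof of Theorem~\ref{main}-$(i)$ we fix $R>1$ and work on $\mathcal K:=\mathcal K_R$. We multiply $G_i$ and $\beta_i$ by a Lipschitz cutoff function of $\max_j\mu_j(1)$, equal to $1$ on $[0,R-1]$ and to $0$ at $R$. On smooth cylinder functions $F$ with test functions in $V$, the generator is
\[
\mathcal LF(\mu):=\sum_{i=1}^K\mu_i\Big((A_i+\beta_i)D_iF+\frac12\gamma_iD_i^2F\Big),
\]
where $D_iF(x)$ and $D_i^2F(x)$ are the first two derivatives with respect to $\mu_i$ in the direction $\delta_x$.

The operator $\mathcal L$ satisfies the positive maximum principle on $\mathcal K$. Indeed, freezing the coefficients at a maximum point gives a superprocess, which reduces to a mass preserving deterministic flow if $\max_j\mu_j(1)=R$. By Theorem~4.5.4 of \cite{EK}, the set $\mathcal S_\mu$ of laws of $\mathcal K$-valued solutions started from $\mu$ is nonempty. Solutions are continuous since $\mathcal L$ has no jump part, and the Burkholder inequality in $H$ gives
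\begin{equation}\label{hol}
\E\Big[\sup_{s\leq r\leq t}\|X_r-X_s\|^8\Big]\leq C(t-s)^4,\qquad0\leq t-s\leq1.
\end{equation}
Hence $\mathcal S_\mu$ is compact and convex. These facts use only the continuity of the coefficients.

\section{Branching particles with adaptive intensity}\label{s2}

In Sections~\ref{s2}--\ref{s4} we assume $2<m\leq3$. This is no restriction, as for $m>3$ we may replace $G_i$ by $G_i^{m/3}$. The constants $c,C>0$ may depend on $R$ and on the coefficients, but not on $N$, on the initial state or on the solution.

Let $N$ be the $24$-th power of a large integer, and set
\begin{equation}\label{par}
\rho:=N^{-1/24},\qquad h:=\rho^3=N^{-1/8},\qquad\delta:=\frac{m-2}{48},\qquad\lambda:=\frac{\delta\log N}{h}.
\end{equation}
We will use the relations
\begin{equation}\label{rel}
\rho^{m-2}=N^{-2\delta},\qquad N\rho^m\geq N^{7/8},\qquad\lambda=o(N^{7/8}).
\end{equation}
Fix $\mu\in\mathcal K$ and two solutions $P,Q\in\mathcal S_\mu$. By averaging over $[\rho,2\rho]$, we find a deterministic threshold $\vartheta\in[\rho,2\rho]$ such that
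\begin{equation}\label{thr}
\sum_{i=1}^K\sum_{k=0}^{1/h}(P+Q)\big(|G_i(X_{kh})-\vartheta|\leq N^{-1/3}\big)\leq\frac{CN^{-1/3}}{\rho h}=CN^{-1/6}.
\end{equation}

\subsubsection*{Sampling intensities}

Let $I_k:=[kh,(k+1)h)$, and define the switches
\[
\xi^i_k:=\one_{\{G_i(X_{kh})\leq\vartheta\}},\quad k\geq0,\qquad\xi^i_{-1}:=\xi^i_0 .
\]
We wish to sample type $i$ with an intensity of order $N$ when its switch is $0$, and of order $N^{1+\delta}$ when it is $1$. Let $c_1:=1+\sum_i\sup|\beta_i|$. On $I_k$ we put
\[
\kappa_i(n,\mu):=-c_1+\min\Big(\lambda(\xi^i_k-\xi^i_{k-1}),\ \frac{c_0^2}4n^iG_i(\mu)^m\Big),
\]
and we define $n_t=(n^1_t,\ldots,n^K_t)$ by
\begin{equation}\label{ode}
\frac{dn^i_t}{dt}=n^i_t\,\kappa_i(n_t,X_t),\qquad n^i_0=N^{1+\delta\xi^i_0}.
\end{equation}
For fixed $N$, the process $(n_t)_{t\in[0,1]}$ stays in a compact subset of $(0,\infty)^K$. As long as the minimum is attained by its first argument, $n^i_t$ equals its \emph{nominal value}
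\begin{equation}\label{nom}
e^{-c_1t}N^{1+\delta\ell^i_t},\qquad\ell^i_t:=\xi^i_{k-1}+(\xi^i_k-\xi^i_{k-1})\frac{t-kh}h,\quad t\in I_k.
\end{equation}
The second argument of the minimum ensures that the birth and death rates
\begin{equation}\label{bd}
b_i^+:=\frac{n^i\gamma_i}2,\qquad b_i^-:=\frac{n^i\gamma_i}2-\beta_i-\kappa_i,
\end{equation}
which are functions of $(x,n,\mu)$, always satisfy $b_i^-\geq1+n^i\gamma_i/4$.

\subsubsection*{Joint dynamics}

Let $\eta=(\eta^1,\ldots,\eta^K)$ be a family of finite counting measures on $E$, and let $\mathcal A_i$ be the generator under which the particles of $\eta^i$ move independently according to $A_i$. For fixed values of the switches, consider the operator acting on functions $f(n,\mu,\eta)$ by
\begin{align*}
\widehat{\mathcal L}f:=\mathcal Lf+\sum_{i=1}^K\Big(&n^i\kappa_i\frac{\partial f}{\partial n^i}+(\eta^i-n^i\mu_i)(\gamma_iD_if)+\mathcal A_if\\
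&+\sum_\pm\int_Eb_i^\pm(x)\big(f(\eta^i\pm\delta_x)-f(\eta^i)\big)\eta^i(dx)\Big).
\end{align*}
We use the following case of the Markov mapping theorem, see Corollary~3.5 in \cite{K98} and Theorem~A.2 in \cite{EtK}.

\medskip\noindent
{\em Let $S$ be a compact metric space. Let $B$ be an operator on $C(S)$ that satisfies the positive maximum principle and $B1=0$, and whose domain is a dense subalgebra. Let $p$ be a Borel map from $S$ to a Polish space $S_0$, and let $\alpha$ be a probability kernel from $S_0$ to $S$ with $\alpha(y,p^{-1}(y))=1$. If a continuous process $\widetilde Z$ solves the martingale problem for the pairs $(\alpha f,\alpha Bf)$, then there is a solution $Z$ of the martingale problem for $B$ such that $p(Z)$ has the law of $\widetilde Z$, and the conditional law of $Z_t$ given $p(Z_t)$ is $\alpha(p(Z_t),\cdot)$.}

\begin{prop}\label{lift}
There is a filtered probability space $(\Omega,(\mathcal F_t),\PP)$ carrying a process $(n_t,X_t,\eta_t)_{t\in[0,1]}$ and independent cylindrical Brownian motions $W^1,\ldots,W^K$ on $V$, with the following properties.
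\begin{enumerate}[a)]
\item For each $k$, the restriction of $X$ to $[kh,(k+1)h]$ has the same law as under $P$, and $n$ solves \eqref{ode}.
\item For each $t$, given $(n_t,X_t)$, the $\eta^i_t$ are independent Poisson random measures with intensities $n^i_tX^i_t$.
\item The particles of $\eta^i$ move according to $A_i$, are duplicated at rate $b_i^+$ and die at rate $b_i^-$. The corresponding martingales are orthogonal to $W$.
\item With $g_i:=G_i^{m/2}a_i$, and all coefficients evaluated at $X_t$, we have
\begin{equation}\label{X}
dX^i_t=\big(A_i^*X^i_t+\beta_iX^i_t+\gamma_i(\eta^i_t-n^i_tX^i_t)\big)dt+g_i\Sigma(X^i_t)dW^i_t .
\end{equation}
\end{enumerate}
The same holds with $Q$ in place of $P$.
\end{prop}
\begin{Proof}
Let $\alpha$ denote averaging over independent Poisson measures $\eta^i$ with intensities $n^i\mu_i$. Consider the functions
\[
f(n,\mu,\eta)=\theta(n)F(\mu)\prod_i\prod_{x\in\eta^i}u_i(x),\qquad\theta\in C_c^1((0,\infty)^K),\quad u_i\in V,\quad\|u_i\|_\infty<1.
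\]
Together with the constants, they span a dense algebra of continuous functions on the one-point compactification of the state space, and $\widehat{\mathcal L}f$ is continuous there. The positive maximum principle holds separately in each variable when the others are frozen. In the variable $\mu$, the frozen operator is that of a superprocess with immigration $\gamma_i\eta^i$ and additional killing $n^i\gamma_i$, and both terms vanish when $\max_j\mu_j(1)=R$.

Let $v_i:=1-u_i$, $\mathsf e:=\exp(-\sum_in^i\mu_i(v_i))$ and $\mathcal L':=\mathcal L+\sum_in^i\kappa_i\partial/\partial n^i$. Then $\alpha f=\theta F\mathsf e$. By Mecke's formula and \eqref{bd}, both $\alpha\widehat{\mathcal L}f$ and $\mathcal L'\alpha f$ are equal to
\[
\mathsf e\Big(\mathcal L'(\theta F)-\theta\sum_in^i\mu_i(\gamma_iv_iD_iF)+\theta F\sum_in^i\mu_i\Big(-A_iv_i-(\beta_i+\kappa_i)v_i+\frac{n^i}2\gamma_iv_i^2\Big)\Big).
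\]
Under $P$, given the switches up to index $k$, the process $(n,X)$ solves the martingale problem for $\mathcal L'$ on $[kh,(k+1)h]$. The Markov mapping theorem lifts it to a solution for $\widehat{\mathcal L}$ on this interval.

The number of particles has bounded moments by the Poisson property. Letting the $u_i$ increase to $1$ through constants and using Doob's inequality, we see that the point at infinity is not reached, and that the martingale property extends to $u_i=1$.

At time $(k+1)h$ the Poisson property still holds given the new switches, as these are functions of $X_{(k+1)h}$. We can therefore concatenate the lifted processes, using their conditional laws given the initial state and the switches. This proves $(a)$ and $(b)$.

The characteristics of $\eta$ and $X$ are read off from $\widehat{\mathcal L}$, which contains no mixed term in $(\mu,\eta)$, so that their martingale parts are orthogonal. The martingale part of $X^i$ takes values in $H$ by Lemma~\ref{trace}. Its representation \eqref{X} on an enlarged space follows from Theorem~8.2 of \cite{DZ}.
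\end{Proof}

By $(b)$ and the moment inequalities for Poisson integrals of the bounded map $x\mapsto\delta_x\in H$, the variable
\begin{equation}\label{zeta}
\zeta_t:=1+\sum_i\Big(\frac{\|\eta^i_t-n^i_tX^i_t\|}{\sqrt{1+n^i_t}}+\frac{\eta^i_t(1)}{1+n^i_t}\Big)
\end{equation}
has moments of all orders, bounded uniformly in $t$ and $N$.

\section{Reconstruction of the population}\label{s3}

We now build an approximation $Y$ of $X$ from $(W,\eta)$ alone. Let $\bar Y$ be the orthogonal projection of $Y\in H^K$ onto $\mathcal K$. Since $\mathcal K$ is a product of convex sets, this projection acts on each type separately and is $1$-Lipschitz on each. A bar on a coefficient means that it is evaluated at $\bar Y$. We let $\bar n$ be the nominal value \eqref{nom} computed from the switches $\one_{\{G_i(\bar Y_{kh})\leq\vartheta\}}$.

By Lemma~\ref{trace} and a partition of unity, there is a Lipschitz map $\Sigma_N$ with $\|\Sigma_N(\nu)-\Sigma(\nu)\|_{\HS}\leq1/N$ whenever $\nu\in\mathcal M$ and $\nu(1)\leq R$. Define $Y$, one interval $I_k$ after another, as the mild solution of
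\begin{equation}\label{Y}
dY^i_t=\big(A_i^*Y^i_t+\bar\beta_i\bar Y^i_t+\bar\gamma_i(\eta^i_t-\bar n^i_tY^i_t)\big)dt+\bar g_i\Sigma_N(\bar Y^i_t)dW^i_t,\qquad Y_0=\mu .
\end{equation}
The coefficients are locally Lipschitz with linear growth. Hence $Y$ is an adapted functional of $(W,\eta)$, and this functional is the same for $P$ and $Q$.

Let $w:=X-Y$, and let $\tau$ be the first time $t\leq1$ at which one of the following occurs, with $\tau:=\infty$ if there is none:
\begin{enumerate}[(T1)]
\item $\|w_t\|\geq N^{-1/2}$;
\item $|G_i(X_t)-G_i(X_{kh})|\geq\rho/20$ for some $i$ and $k$ with $kh\leq t\leq(k+1)h$;
\item $t=kh$ and $|G_i(X_{kh})-\vartheta|\leq N^{-1/3}$ for some $i$ and $k$.
\end{enumerate}
The main notation is collected below.

\begin{center}
\begin{tabular}{||l|c||}
\hline
Object & Notation\\
\hline\hline
Population, reconstruction, error & $X$, $Y$, $w$\\
\hline
Particles and sampling intensity of type $i$ & $\eta^i$, $n^i$\\
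\hline
Time step, threshold, switches & $h$, $\vartheta$, $\xi^i_k$\\
\hline
Rescaled error of type $i$ & $u^i:=N^2\|w^i\|^2$\\
\hline
Total rescaled error & $U:=1+N^2\|w\|^2$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{before}
For $N$ large and $t<\tau$, the switches computed from $X$ and from $\bar Y$ agree, and we have $n_t=\bar n_t$ and $\kappa_i(n_t,X_t)=\kappa_i(n_t,\bar Y_t)$. Moreover,
\begin{equation}\label{nb}
e^{-c_1}N\leq n^i_t\leq N^{1+\delta},\qquad(n^i_t)^2\,\bar G_i^{m-2}\leq CN^2 .
\end{equation}
\end{lemma}
\begin{Proof}
Before $\tau$ we have $|G_i(X)-\bar G_i|\leq CN^{-1/2}$, so the switches agree by (T3).

If $\xi^i_k-\xi^i_{k-1}=1$, then $G_i(X_{(k-1)h})>\rho$, so by (T2) both $G_i(X)$ and $\bar G_i$ exceed $\rho/2$ on $I_k$ before $\tau$. By \eqref{rel} and induction on $k$, the minimum defining $\kappa_i$ is then attained by its first argument, at $X$ and at $\bar Y$. The same is obvious if $\xi^i_k-\xi^i_{k-1}\leq0$. Thus $n$ is nominal.

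Finally, if $n^i_t>N$ and $t\in I_k$, then $\xi^i_{k-1}=1$ or $\xi^i_k=1$. In that case $\bar G_i\leq3\rho$, and the last bound follows from \eqref{rel}.
\end{Proof}

We fix an integer $q\geq2/\delta$, so that in particular $q\geq6$.

\begin{lemma}\label{ito}
Let $n_*>0$ be a constant. On any time interval before $\tau$ on which $n^i\geq n_*$, we have
\begin{equation}\label{di}
d(u^i)^q\leq\Big(-c\,n_*\bar G_i^m(u^i)^q+Cn_*\bar G_i^m\Big(\frac N{n_*}\Big)^{2q}+C\,\Xi^iU^q\Big)dt+d\mathsf M^i,
\end{equation}
where $\Xi^i:=1+\zeta^2(\bar G_i^{m-2}+N^{-\delta})$ and $\mathsf M^i_{t\wedge\tau}$ is a martingale.
\end{lemma}
\begin{Proof}
By \eqref{X}, \eqref{Y} and Lemma~\ref{before}, the drift of $w^i$ is
\[
A_i^*w^i+(\beta_iX^i-\bar\beta_i\bar Y^i)-n^i\bar\gamma_iw^i+(\gamma_i-\bar\gamma_i)(\eta^i-n^iX^i).
\]
We estimate twice its scalar product with $w^i$. The first two terms contribute at most $C\|w\|^2$. The third one contributes at most $-2c_0n^i\bar G_i^m\|w^i\|^2$, as \eqref{coer} passes to the adjoint. For the last one we use
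\begin{equation}\label{dg}
\|\gamma_i-\bar\gamma_i\|\leq C\big(\bar G_i^{m-1}\|w\|+\|w\|^m\big).
\end{equation}
By \eqref{zeta} and Young's inequality, its contribution is at most
\[
c_0n^i\bar G_i^m\|w^i\|^2+C\zeta^2\bar G_i^{m-2}\|w\|^2+C\zeta\sqrt{n^i}\,\|w\|^{m+1},
\]
and $\sqrt{n^i}\|w\|^{m-1}\leq N^{(\delta-(m-2))/2}\leq N^{-\delta}$ by (T1) and \eqref{nb}.

Next, $g_i$ is Lipschitz and $\|X^i-\bar Y^i\|\leq\|w^i\|$. By Lemma~\ref{trace}, the noise coefficient of $w^i$ satisfies
\[
\|g_i\Sigma(X^i)-\bar g_i\Sigma_N(\bar Y^i)\|_{\HS}^2\leq C(\|w\|^2+N^{-2})+C\bar G_i^m\|w^i\| .
\]
It\^o's formula, justified as usual by Yosida approximation of $A_i^*$, now gives
\[
d(u^i)^q\leq\big(-qc_0n_*\bar G_i^m(u^i)^q+CN\bar G_i^m(u^i)^{q-1/2}+C\,\Xi^iU^q\big)dt+d\mathsf M^i .
\]
We obtain \eqref{di} by applying Young's inequality to $(N/n_*)(u^i)^{q-1/2}$.
\end{Proof}

\begin{prop}\label{rec}
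For $N$ large we have $\sup_{t<1}\E[U_t^q;\,t<\tau]\leq C$. In addition, $\PP(\tau\leq1)\to0$ as $N\to\infty$.
\end{prop}
\begin{Proof}
Let $\Phi(t):=1+\sup_{s\leq t}\E[U_s^q;\,s<\tau]$, which is finite since $U\leq2N$ before $\tau$. Splitting according to whether $\zeta_s^2\leq N^\delta$, and using a high moment of $\zeta_s$ on the complement, we get $\E[\zeta_s^2U_s^q;\,s<\tau]\leq CN^\delta\Phi(s)$. By \eqref{rel}, it follows that
\begin{equation}\label{xi}
\E[\Xi^i_sU_s^q;\,s<\tau]\leq CN^\delta\Phi(s),\qquad\E[\Xi^i_sU_s^q;\,s<\tau,\ \bar G_i\leq\rho]\leq C\Phi(s).
\end{equation}
We fix $i$ and write $u:=u^i$ and $G:=G_i$.

\smallskip\noindent
{\em Step 1: relaxation.} Let $s$ be a multiple of $h$ and $s\leq t\leq s+2h$, where either $s=0$ or $t\geq s+h$. Let $n_*\geq e^{-c_1}N$. Let $B\in\mathcal F_s$ be an event on which $G(X_s)\geq\rho/4$, and on which $n^i\geq n_*$ on $[s,t]$ before $\tau$. We claim that
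\begin{equation}\label{relax}
\E[u_t^q;\,B,\ t<\tau]\leq C(N/n_*)^{2q}+CN^{-1/2}\Phi(t).
\end{equation}
Indeed, by (T1) and (T2) the ratio $\bar G/G(X_s)$ stays in $[1/2,2]$ on $[s,t]$ before $\tau$. The first two terms in \eqref{di} are therefore bounded by $-ru^q+Cr(N/n_*)^{2q}$, where $r:=cn_*G(X_s)^m\geq cN^{7/8}$ is $\mathcal F_s$-measurable. Using the integrating factor $e^{-r(t-\cdot)}$ and \eqref{xi}, we bound the left hand side of \eqref{relax} by
\[
e^{-cN^{7/8}(t-s)}\E[u_s^q;\,s<\tau]+C(N/n_*)^{2q}+CN^{\delta-7/8}\Phi(t).
\]
The first term vanishes if $s=0$, and it is at most $N^qe^{-cN^{3/4}}$ otherwise. This proves \eqref{relax}.

\smallskip\noindent
{\em Step 2: fast branching.} Let $\chi_k:=\one_{\{G(X_{kh})<\rho/2\}}$, $t\in I_k$ and $s:=\max(k-1,0)h$. If $\chi_k=0$ and $t<\tau$, then $G(X_s)\geq\rho/4$. By \eqref{relax} with $n_*=e^{-c_1}N$,
\begin{equation}\label{fast}
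\E[(1-\chi_k)u_t^q;\,t<\tau]\leq C+CN^{-1/2}\Phi(t).
\end{equation}

\noindent
{\em Step 3: slow branching.} If $\chi_k=1$ and $kh<\tau$, then $\xi^i_{k-1}=\xi^i_k=1$. On $I_k$ before $\tau$ we then have $n^i\geq n_*:=e^{-c_1}N^{1+\delta}$ and $\bar G\leq\rho$. With this $n_*$ the second term in \eqref{di} is at most $CN^{1+\delta-2q\delta}\leq C$. Dropping the first term and using \eqref{xi}, we obtain
\begin{equation}\label{slow}
\E[\chi_ku_t^q;\,t<\tau]\leq\E[\chi_ku_{kh}^q;\,kh<\tau]+C\int_{kh}^t\Phi(s)ds,\qquad kh\leq t\leq(k+1)h.
\end{equation}
It remains to bound the error at the times when the slow regime is entered. If $\chi_{k-1}=0$, $\chi_k=1$ and $kh<\tau$, then the event $B:=\{\rho/2\leq G(X_{(k-1)h})\leq3\rho/5\}$ occurs. On $B$ and before $\tau$ we have $\xi^i_{k-2}=\xi^i_{k-1}=1$, so the sample has already been enlarged throughout $I_{k-1}$. Hence \eqref{relax} applies with $n_*=e^{-c_1}N^{1+\delta}$, and
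\[
\E[\chi_k(1-\chi_{k-1})u_{kh}^q;\,kh<\tau]\leq CN^{-1/2}\Phi(kh).
\]
We add these bounds and \eqref{slow} over at most $N^{1/8}$ intervals, starting from $u_0=0$. This gives
\[
\E[\chi_ku_t^q;\,t<\tau]\leq C\int_0^t\Phi(s)ds+CN^{-3/8}\Phi(t),\qquad t\in I_k.
\]

\noindent
{\em Step 4: conclusion.} Combining the last bound with \eqref{fast} and summing over the types, we find
\[
\Phi(t)\leq C+C\int_0^t\Phi(s)ds+CN^{-3/8}\Phi(t).
\]
For $N$ large, Gronwall's lemma shows that $\Phi\leq C$.

Next, \eqref{di} with $n_*=e^{-c_1}N$ yields $\E[(u^i_{\tau\wedge1})^q]\leq CN$. Thus (T1) occurs at time $\tau$ with probability at most $CN^{1-q}$. By Proposition~\ref{lift}-$(a)$ and \eqref{hol}, the probability of (T2) is at most $Ch^3/\rho^8=C\rho$. By \eqref{thr}, that of (T3) is at most $CN^{-1/6}$.
\end{Proof}

\section{Hellinger bounds and uniqueness}\label{s4}

We denote by $\Aff(\nu,\nu'):=\int\sqrt{d\nu\,d\nu'}$ the Hellinger affinity of two finite measures. It is nondecreasing in each argument, and it does not decrease under measurable maps. It is upper semicontinuous under weak convergence, and it passes to the limit along increasing $\sigma$-algebras.

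Let $\PP_0$ be the law of $(W,\eta)$ when the $W^i$ are independent cylindrical Brownian motions and $\eta$ is an independent branching particle system. This system starts from independent Poisson measures with intensities $n^i_0\mu_i$, has motions $A_i$, and has all birth and death rates equal to $1$. For predictable rates $b=(b_i^\pm(s,x))$, let
\[
L_t(b):=\exp\Big(\sum_{s\leq t}\log b(s)-\sum_{i,\pm}\int_0^t\eta^i_s\big(b_i^\pm(s,\cdot)-1\big)ds\Big).
\]
The first sum runs over the births and deaths, and $b(s)$ is the rate of the event that occurs at time $s$. From now on $b$ stands for the rates \eqref{bd} along $(n,X)$. Since $b_i^+$ may vanish, Girsanov's theorem only gives an inequality.

\begin{lemma}\label{dom}
For every nonnegative functional $\Psi$ of $(W_s,\eta_s)_{s\leq t}$ we have $\E[\Psi/L_t(b)]\leq\E_0[\Psi]$.
\end{lemma}
\begin{Proof}
Add to the system a Cox process with intensity $\varepsilon\sum_i\eta^i_s(dx)ds$. At its first point, duplicate the corresponding particle, and let the particles evolve with unit rates from then on. The rates $b^\varepsilon$ of the modified system are bounded from above and away from zero.

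Under the probability measure with density $1/L_t(b^\varepsilon)$ all rates equal $1$, while $W$ and the motions are unaffected. The pair formed by $W$ and the modified system then solves the martingale problem for the sum of their two generators. Its law is $\PP_0$ by Theorem~4.10.1 of \cite{EK}.

We restrict the resulting identity to the event that there is no Cox point before $t$, and we let $\varepsilon\to0$ by Fatou's lemma.
\end{Proof}

In particular, the law of $(W,\eta)$ is absolutely continuous with respect to $\PP_0$. A version of the functional $Y$ constructed under $\PP_0$ can thus be used for both solutions.

\begin{prop}\label{hell}
For all $\mu\in\mathcal K$ and $P,Q\in\mathcal S_\mu$, the laws $P_t$ and $Q_t$ of $X_t$ satisfy
\[
\Aff(P_t,Q_t)\geq1-Ct,\qquad0\leq t<1.
\]
\end{prop}
\begin{Proof}
Define the reference rates
\[
\bar b_i^+:=\frac{\bar n^i\bar\gamma_i}2+\frac1{\bar n^i},\qquad\bar b_i^-:=\frac{\bar n^i\bar\gamma_i}2-\bar\beta_i-\kappa_i(\bar n,\bar Y),
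\]
where $\kappa_i$ uses the switches of $\bar Y$. These rates are functionals of $(W,\eta)$. The measure $\mathbb Q:=L_t(\bar b)\PP_0$ has mass at most $1$, and it is the same for $P$ and $Q$.

Let $D:=L_{t\wedge\tau}(\bar b)/L_{t\wedge\tau}(b)$. This is the terminal value of a positive supermartingale, so $\E[D]\leq1$. By Lemma~\ref{dom}, the law of $(W,\eta)$ under $D\one_{\{t<\tau\}}\PP$ is dominated by $\mathbb Q$. Let $\Lambda^P$ denote the law of $(W_s,\eta_s)_{s\leq t}$ under $\PP$. Using $\sqrt D\geq1+\frac12\log D$ and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{aff}
\Aff(\Lambda^P,\mathbb Q)\geq\E[\sqrt D;\,t<\tau]\geq1-\frac12\E[-\log D]-\PP(\tau\leq1)^{1/2}.
\end{equation}
Compensating the jumps and using $x\log(x/y)-x+y\leq(x-y)^2/y$, we have
\[
\E[-\log D]\leq\sum_{i,\pm}\E\int_0^{t\wedge\tau}\eta^i_s\Big(\frac{(b_i^\pm-\bar b_i^\pm)^2}{\bar b_i^\pm}\Big)ds .
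\]
Before $\tau$ we have $\bar b_i^\pm\geq cn^i\bar G_i^m+1/n^i$ and $\bar b_i^-\geq1$. By Lemma~\ref{before} and \eqref{dg}, uniformly in $x$,
\[
n^i\frac{(b_i^\pm-\bar b_i^\pm)^2}{\bar b_i^\pm}\leq C\Big((n^i)^2\bar G_i^{m-2}\|w\|^2+(n^i)^4\|w\|^{2m}+n^i\|w\|^2+1\Big)\leq CU^3.
\]
The last step uses \eqref{nb} and $4+4\delta\leq2m\leq6$. Since $\eta^i(1)\leq2n^i\zeta$, Proposition~\ref{rec} and the Cauchy--Schwarz inequality give $\E[-\log D]\leq Ct$.

By \eqref{aff}, we conclude that $\Aff(\Lambda^P,\mathbb Q)\geq1-Ct-o(1)$ as $N\to\infty$, and likewise for $\Lambda^Q$. The triangle inequality for the $L^2$ distance between square roots of densities then shows that $\Aff(\Lambda^P,\Lambda^Q)\geq1-4Ct-o(1)$.

This bound passes to the laws of $\bar Y_t$ under $\Lambda^P$ and $\Lambda^Q$. As $\|\bar Y_t-X_t\|\leq N^{-1/2}$ on $\{t<\tau\}$, these laws converge weakly to $P_t$ and $Q_t$. The claim follows by upper semicontinuity.
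\end{Proof}

The next criterion is not specific to superprocesses. Its proof relies on the link between extremal solutions and martingale representation, which goes back to \cite{JY}.

\begin{prop}\label{crit}
Consider a martingale problem on a compact metric space $S$, given by countably many pairs of continuous functions. Suppose that for each $x\in S$ the set $\mathcal S_x$ of laws of continuous solutions started from $x$ is compact, and that
\[
\Aff(P_t,Q_t)\geq1-Ct,\qquad x\in S,\quad P,Q\in\mathcal S_x,\quad0\leq t<1.
\]
Then each $\mathcal S_x$ has at most one element.
\end{prop}
\begin{Proof}
Let $(\mathcal F^0_t)$ be the canonical filtration, and let $M^F$ denote the continuous martingales that define the problem.

\smallskip\noindent
{\em Step 1.} Suppose that $P$ and $Q$ agree on $\mathcal F^0_s$ and solve the martingale problem after time $s$. Then their restrictions to $\mathcal F_T^0$ satisfy
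\begin{equation}\label{path}
\Aff\big(P|_{\mathcal F^0_T},Q|_{\mathcal F^0_T}\big)\geq e^{-C(T-s)},\qquad T>s.
\end{equation}
To see this, divide $[s,T]$ by points $t_j$ into $2^l$ equal parts, and let $\mathcal G_j:=\mathcal F^0_s\vee\sigma(X_{t_1},\ldots,X_{t_j})$. Under either measure, the conditional law of $X_{t_j+\cdot}$ given $\mathcal G_j$ belongs almost surely to $\mathcal S_{X_{t_j}}$. The affinity on $\mathcal G_{j+1}$ is thus at least $1-C(T-s)2^{-l}$ times the affinity on $\mathcal G_j$. We obtain \eqref{path} as $l\to\infty$.

\smallskip\noindent
{\em Step 2.} If $\mathcal S_x$ has more than one element, then by the Krein--Milman theorem it has two distinct extreme points $P$ and $Q$. Let $\Pi:=(P+Q)/2$, and let $(\mathcal F_t)$ be the usual augmentation of the filtration under $\Pi$. Let $z$ be the density process of $P$ with respect to $\Pi$, so that $2-z$ is that of $Q$. Since $zM^F$ is a $\Pi$-martingale and $M^F$ is continuous, we have $[z,M^F]=0$.

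Let $k$ be a bounded $P$-martingale with mean zero such that $[k,M^F]=0$ for all $F$. Then $(1\pm\varepsilon k_t)P\in\mathcal S_x$ for small $\varepsilon$, so $k=0$ by extremality. This first shows that $z_0$ is $P$-a.s.\ constant, with value $\E_\Pi[z_0^2]\geq1$.

Next, by Girsanov's theorem (Theorem~III.3.11 of \cite{JS}), the process $z-z_0-\int d\langle z\rangle/z_-$ is a $P$-local martingale. It is locally bounded and orthogonal to every $M^F$, so it vanishes as well:
\begin{equation}\label{z}
z_t=z_0+\int_0^t\frac{d\langle z\rangle_s}{z_{s-}}\geq1,\qquad P\text{-a.s.}
\end{equation}
By symmetry, $z_t\leq1$ holds $Q$-a.s. The two statements together force $z$ to take its values in $\{0,1,2\}$, and the values $0$ and $2$ are absorbing. If $z_0=2$ under $P$, then $P$ and $Q$ are singular on $\mathcal F^0_1$, contrary to \eqref{path}. Hence $z_0=1$.

\smallskip\noindent
{\em Step 3.} Let $\sigma:=\inf\{t:z_t\neq1\}$. As $P\neq Q$, we have $\Pi(\sigma\leq T)>0$ for some $T$. By \eqref{z} and its analogue under $Q$, we have $\langle z\rangle_t=\one_{\{\sigma\leq t\}}$, so $\sigma$ is predictable. Consequently, on $\{\sigma\leq T\}$ the martingale $\Pi(\sigma\leq T\mid\mathcal F_s)$ tends to $1$ as $s\uparrow\sigma$.

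For any $\varepsilon>0$, there is therefore a rational $s<T$ such that the event
\[
B:=\{\sigma>s,\ \Pi(\sigma\leq T\mid\mathcal F_s)>1-\varepsilon\}
\]
has positive probability. The measures $P(\cdot\mid B)$ and $Q(\cdot\mid B)$ agree on $\mathcal F_s$ and solve the martingale problem after time $s$. Their affinity on $\mathcal F_T$ is $\Pi(\sigma>T\mid B)\leq\varepsilon$. For $\varepsilon<e^{-C(T+1)}$ this contradicts \eqref{path} at time $T+1$.
\end{Proof}

\noindent
{\em Proof of Theorem~\ref{main}-$(i)$.} Since $V$ is separable, the truncated problem is determined by countably many test functions. By Propositions~\ref{hell} and~\ref{crit}, it is well posed for every $R$.

By localization, see Section~4.6 of \cite{EK}, the original problem has a unique solution up to the first time at which $\max_iX^i_t(1)\geq R-1$. Since the $\beta_i$ are bounded from above, $e^{-Ct}\sum_iX^i_t(1)$ is a nonnegative supermartingale for some $C$ independent of $R$. These times therefore tend to infinity with $R$, which gives global existence and uniqueness.\hfill$\square$

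\section{Examples}\label{s5}

\subsubsection*{L\'evy motions on the torus}

Let $E=\mathbb T^d$, and let the $A_i$ be arbitrary L\'evy generators, for instance fractional Laplacians. Take $V=H^s(\mathbb T^d)$ with $s=2d+1$ and
\[
\|\phi\|^2=\sum_{|\alpha|\leq s}\varepsilon^{|\alpha|}\|\partial^\alpha\phi\|_{L^2}^2 .
\]
Then $V\subset C^2$, and the semigroups are contractions on $V$. Moser's product inequality and the embedding $H^d\subset L^\infty$ give \eqref{tame} with $J=C(1-\Delta)^{-(d+1)/2}$, which is of trace class.

Suppose that $a$ ranges over a bounded subset of $C^s$ and satisfies $a\geq c>0$. Leibniz' rule gives
\begin{equation}\label{leib}
\langle a^2\phi,\phi\rangle\geq(c^2-C\sqrt\varepsilon)\|\phi\|^2,
\end{equation}
so \eqref{coer} holds for small $\varepsilon$. In particular, $a_i$ and $\beta_i$ may be smooth functions of $x$ and of the local averages $(k*\mu_j)(x)$ with $k\in C^\infty$, provided that $a_i>0$ and $\beta_i$ is bounded from above.

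\subsubsection*{Brownian motions in $\real^d$}

Let $E=\real^d\cup\{\infty\}$, where $\infty$ is a trap. Take $V=\real\oplus V_0$, where $V_0$ is the weighted Sobolev space with norm
\[
\|\phi\|_0^2=\sum_{|\alpha|\leq6d}\varepsilon^{|\alpha|}\int_{\real^d}(1+|x|^2)^{2d}|\partial^\alpha\phi|^2dx,
\]
and let $\|r+\phi\|^2=r^2+\varepsilon'\|\phi\|_0^2$. The weight $\omega=(1+|x|^2)^{2d}$ satisfies $\Delta\omega\leq C\omega$, so by Jensen's inequality the heat semigroup has norm at most $e^{Ct}$ on $V$.

Let $\widetilde V:=\real\oplus H^{4d}(\real^d)$. Since $H^{4d}\subset W^{3d,\infty}$, Leibniz' rule gives
\[
\|\phi\psi\|\leq C\big(\|\phi\|\|\psi\|_{\widetilde V}+\|\phi\|_{\widetilde V}\|\psi\|\big).
\]
The operator $(1+|x|^2)^{-d/2}(1-\Delta)^{-d/2}$ is Hilbert--Schmidt on $L^2$. Hence the embedding $\iota:V\to\widetilde V$ is a product of two Hilbert--Schmidt maps, and \eqref{tame} holds with $J=C|\iota|$.

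For functions $a\geq c>0$ that are bounded in $V$ and in $C_b^{6d}$, the bound \eqref{leib} holds on $V_0$. Choosing first $\varepsilon$ and then $\varepsilon'$ small, we obtain \eqref{coer} on $V$.

\medskip\noindent
{\em Proof of Corollary~\ref{cor}.} The $\psi_j$ belong to $V$, so Assumption~($B$) holds with $G_i=\Gamma_i^{1/m}\circ z$ and $a_i=1$. It remains to check that the point $\infty$ is never charged.

The functions $\phi_k(x):=(1+|x|^2)/(k^2+|x|^2)$, $k\geq1$, satisfy $\Delta\phi_k\leq2d\phi_k$. Hence $e^{-Ct}X^i_t(\phi_k)$ is a nonnegative supermartingale, for some $C$ independent of $k$. As $\phi_k(\infty)=1$ and $X^i_0(\phi_k)\to0$, the maximal inequality shows that $X^i_t(\{\infty\})=0$ for all $t$, almost surely.\hfill$\square$

\begin{example}
{\rm Cyclic catalysis. Let $\psi_i\geq0$ belong to $C_c^\infty(\real^d)$, and let $\gamma_i(\mu)=\mu_{i+1}(\psi_i)^m$, with indices taken modulo $K$. Type $i$ branches only while type $i+1$ is present in the region $\{\psi_i>0\}$. Corollary~\ref{cor} gives well-posedness for all $K$, all $d$ and all real $m>2$.}
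\end{example}

\begin{example}
{\rm Thresholds. The rate $\gamma(\mu)=(1-\mu(\psi))_+^m$ switches branching off above a carrying capacity, and $\gamma(\mu)=(\mu(\psi)-1)_+^m$ switches it off below a critical density. Both rates vanish on open sets of states, and both are covered when $m>2$.}
\end{example}

\subsubsection*{Failure of uniqueness below the exponent two}

\noindent
{\em Proof of Theorem~\ref{main}-$(ii)$.} We adapt the classical time change example for planar diffusions. Let $0<m<2$, $\beta_i=0$ and $a_i=1$, and let the types $i\geq3$ be absent. Set $Z:=(\mu_1(1)-1,\mu_2(1)-1)$ and $G_1=G_2=|Z|$, multiplied by the cutoff with $R=4$. If we start from a state with $Z=0$, the deterministic flow of the two semigroups is a solution, and it keeps $Z=0$.

Now replace $|Z|$ by $(|Z|^2+\varepsilon)^{1/2}$ in the rates, and consider a solution from the same initial state. Choose $r\in(0,1)$ such that $2(1-r)>m(1+r)$, and let $f:=(|Z|^2+\varepsilon)^{1-m/2}$. While $|Z|\leq r$, the drift of $f$ is
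\[
\frac{2-m}2\sum_{i=1}^2(1+Z_i)\Big(1-\frac{mZ_i^2}{|Z|^2+\varepsilon}\Big)\geq\frac{2-m}2\big(2(1-r)-m(1+r)\big)>0 .
\]
The mean exit time of $Z$ from the disc of radius $r$ is therefore bounded uniformly in $\varepsilon\leq1$. Hence there is $T$ such that $\sup_{t\leq T}|Z_t|\geq r$ with probability at least $1/2$, for all $\varepsilon\leq1$.

By \eqref{hol} these laws are tight as $\varepsilon\to0$. Any limit point solves \eqref{mp} and gives probability at least $1/2$ to the same closed event. It is thus a second solution.\hfill$\square$

\end{document}
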